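\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MN}{\langle M,N\rangle}
\newcommand{\bj}{\mathbf{j}}
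\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Relative Haagerup property over arbitrary subalgebras]{Relative Haagerup property over arbitrary von Neumann subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relative Haagerup property of an expected inclusion $N\subseteq M$ of $\sigma$-finite von Neumann algebras is independent of the conditional expectation, whatever the type of $N$. Caspers, Klisse, Skalski, Vos and Wasilewski had obtained this for finite $N$. The approximating maps can always be chosen unital, expectation-preserving and KMS-symmetric, and in the separable case they can be taken from a semigroup. We also determine how the property behaves under amplification and for which $N$ it is equivalent to the Haagerup property of $M$. As applications, the relative property passes to free products amalgamated over any subalgebra, and the usual Haagerup property passes to free products amalgamated over any atomic subalgebra.
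\end{abstract}

\keywords{relative Haagerup property, conditional expectation, Markov semigroup, amalgamated free product}
\subjclass[2020]{Primary 46L10}

\maketitle

\section{Introduction}

The Haagerup property goes back to the positive definite functions on free groups constructed in \cite{Haa}. Choda \cite{Choda} turned it into an approximation property of tracial von Neumann algebras, and Jolissaint \cite{Jol} showed that the choice of the trace is irrelevant. Caspers and Skalski \cite{CS1,CS2} and Okayasu and Tomatsu \cite{OT} later extended the theory to all von Neumann algebras (see also \cite{COST}). Three results make that theory convenient to use: the property is independent of the reference state, the approximating maps can be made unital and state-preserving, and they can be arranged into a symmetric semigroup.

A version relative to a subalgebra was introduced for finite von Neumann algebras by Boca \cite{Boca} and Popa \cite{Popa}, and was studied further by Bannon and Fang \cite{BF} and by Cipriani and Sauvageot \cite{CiS}. Non-tracial inclusions coming from groupoids were treated in \cite{Ueda,AD}. The general definition is due to Caspers, Klisse, Skalski, Vos and Wasilewski \cite{CKSVW}. Given an inclusion $N\subseteq M$ with a faithful normal conditional expectation $\E_N$, it asks for a bounded net of normal completely positive $N$-bimodular maps which decrease $\E_N$, are $L^2$-compact relative to $N$, and tend to the identity. The main theorem of \cite{CKSVW} says that, \emph{if $N$ is finite}, the property does not depend on $\E_N$ and the maps may be chosen unital and state-preserving. To our knowledge nothing of this kind was known for general $N$. Our first result removes the finiteness assumption and adds symmetry. As in \cite{CKSVW}, all algebras are assumed $\sigma$-finite.

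\begin{introtheorem}\label{thm:A}
Let $N\subseteq M$ be any unital inclusion of von Neumann algebras with a faithful normal conditional expectation $\E_N$.
\begin{enumerate}
\item The relative Haagerup property of $(M,N,\E_N)$ does not depend on the choice of $\E_N$.
\item It is equivalent to property $(\mathrm{rHAP})^-$, in which the approximating maps need be neither uniformly bounded nor $\E_N$-decreasing.
\item If it holds, the approximating maps can be chosen unital, $\E_N$-preserving and KMS-symmetric. If moreover $M$ has separable predual, they can be chosen to be the members $\Phi_t$, $t>0$, of a Markov semigroup.
\end{enumerate}
\end{introtheorem}

The proof in \cite{CKSVW} views $N$ as an expected subalgebra of finite corners of the continuous core of $M$, which is only possible when $N$ is finite. We use no crossed products. Both unitality and state-preservation of a bimodular map can be tested on $N'\cap M$, and we correct them by conjugating with two elements of that algebra. For traces this is Popa's normalisation \cite[1.1.2]{Popa}. In general the difficulty is that right multiplications are unbounded on $L^2(M)$, so the obvious correction $\max(\Phi(1),1)^{-1/2}$ may destroy compactness. We multiply it by a unitary chosen so that the right multiplication by the product is a contraction (Lemma \ref{lem:RN}). This gives (2), and (1) follows quickly from (2).

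By \cite[Theorem B]{CKSVW}, for finite-dimensional $N$ the relative property is equivalent to the Haagerup property of $M$. The same paper shows that it fails for $\cB(\cH_1)\oplus\cB(\cH_2)\subseteq\cB(\cH_1\oplus\cH_2)$ when exactly one of the two spaces is finite-dimensional. The next theorem identifies the obstruction behind this example and gives the optimal form of the equivalence. We write $z_N$ for the largest finite central projection of $N$, and call $N$ \emph{atomic} if it is a direct sum of type I factors.

\begin{introtheorem}\label{thm:B}
Let $N\subseteq M$ be a unital expected inclusion.
\begin{enumerate}
\item It has the relative Haagerup property if and only if $z_N$ is central in $M$ and $N\otimes\cB(\ell^2)\subseteq M\otimes\cB(\ell^2)$ has the relative Haagerup property.
\item If $N$ is atomic, it has the relative Haagerup property if and only if $z_N$ is central in $M$ and $M$ has the Haagerup property.
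\end{enumerate}
For a given $N$, the relative property is equivalent to the Haagerup property of $M$ for all expected inclusions $N\subseteq M$ precisely when $N$ is atomic and either finite or properly infinite.
\end{introtheorem}

Theorem \ref{thm:A} provides the maps needed to form free products. The following two statements were proved in \cite{CKSVW} for finite and for finite-dimensional $N$ respectively.

\begin{introtheorem}\label{thm:C}
For arbitrary expected inclusions $N\subseteq M_1$ and $N\subseteq M_2$, the inclusion $N\subseteq M_1\ast_NM_2$ has the relative Haagerup property if and only if both given inclusions have it.
\end{introtheorem}

\begin{introcorollary}\label{cor:D}
If $N$ is atomic and $M_1,M_2$ have the Haagerup property, then so does $M_1\ast_NM_2$.
\end{introcorollary}

Among injective algebras $N$ with separable predual, the conclusion of Corollary \ref{cor:D} characterises the atomic ones. We do not know whether it does so among all $N$ with the Haagerup property. We also show that Popa's relative property H agrees with the definition of \cite{CKSVW} for all tracial inclusions, and we settle the case of inclusions of finite index.

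The paper is organised as follows. Section \ref{sec:prelim} fixes the notation. Section \ref{sec:rhap} contains the definitions and a study of relatively compact operators, and Section \ref{sec:perturb} constructs the correcting elements. Theorem \ref{thm:A} is proved in Section \ref{sec:main}, as Theorems \ref{thm:markov}, \ref{thm:indep}, \ref{thm:sym} and \ref{thm:semigroup}. Theorem \ref{thm:B} is proved in Section \ref{sec:atomic}, and Theorem \ref{thm:C} and Corollary \ref{cor:D} in Section \ref{sec:free}. The short Section \ref{sec:index} deals with finite index.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General von Neumann algebra theory}
Our general reference is \cite{Tak}. Von Neumann algebras are $\sigma$-finite, inclusions are unital, and conditional expectations are faithful and normal. The symbol $\otimes$ denotes the von Neumann algebraic tensor product, and $\cZ(M)$ the centre of $M$. We let $M$ act on its standard Hilbert space $\cH$, with modular conjugation $J$ and right action $\xi y=Jy^*J\xi$. The vector of the positive cone representing $\psi\in M_*^+$ is $\Omega_\psi$. The Araki--Powers--St\o rmer inequality states that $\|\Omega_\psi-\Omega_{\psi'}\|^2\le\|\psi-\psi'\|$. For faithful $\psi$ the norm $\|x\|_{2,\psi}=\|x\Omega_\psi\|$ induces the strong topology on bounded sets. If a net of contractions tends strongly to $1$, then so does the net of adjoints.

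Unless stated otherwise, we fix an inclusion $N\subseteq M$, a conditional expectation $\E_N:M\to N$ and a faithful normal state $\omega$ on $N$, and write
\[
\varphi=\omega\circ\E_N,\qquad\Omega=\Omega_\varphi,\qquad\|\cdot\|_2=\|\cdot\|_{2,\varphi},\qquad C=N'\cap M.
\]
Note that $\E_N(C)=\cZ(N)$. The Jones projection $e_N$ is the projection onto $\overline{N\Omega}$, and $\MN=(M\cup\{e_N\})''=(JNJ)'$. We have $e_Nxe_N=\E_N(x)e_N$ for $x\in M$, and $e_N\MN e_N=Ne_N\cong N$. The centre of $\MN$ is $J\cZ(N)J$, the central support of $e_N$ is $1$, and $JzJe_N=ze_N$ for projections $z\in\cZ(N)$. An element of $\MN e_N$ is determined by its value at $\Omega$.

\subsection{Tomita--Takesaki modular theory}
Let $\Delta$ and $\sigma$ be the modular operator and the modular group of $\varphi$. By Takesaki's theorem $\sigma$ restricts to $\sigma^\omega$ on $N$. Hence it leaves $C$ globally invariant and fixes $\cZ(N)$ pointwise. The unitaries $\Delta^{it}$ commute with $e_N$. For $T\in\cB(\cH)$, $f\in L^1(\R)$ and $s>0$ put
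\[
\alpha_t(T)=\Delta^{it}T\Delta^{-it},\qquad\alpha_f(T)=\int_\R f(t)\alpha_t(T)\,dt,\qquad g_s(t)=\frac{\exp(-t^2/2s^2)}{\sqrt{2\pi}\,s}.
\]
The operator $\alpha_{g_s}(T)$ is entire analytic for $\alpha$, with $\alpha_\zeta(\alpha_{g_s}(T))=\alpha_{g_s(\cdot-\zeta)}(T)$ for $\zeta\in\C$. It tends to $T$ in the strong$^*$ topology as $s\to0$. If $a\in M$ is entire analytic, then
\begin{equation}\label{eq:KMS}
\varphi(xa)=\varphi(\sigma_i(a)x),\qquad\|xa\|_2\le\|\sigma_{i/2}(a)\|\,\|x\|_2,\qquad x\in M.
\end{equation}

\subsection{Completely positive maps}\label{sub:cp}
The \emph{implementation} $\Lambda^{(2)}$ of a linear map $\Lambda:M\to M$ is the bounded extension of $x\Omega\mapsto\Lambda(x)\Omega$, if there is one. Suppose that it exists and that $\Lambda$ is a right $N$-module map. Then $\Lambda^{(2)}x\xi=\Lambda(x)\xi$ for $\xi\in N\Omega$, so
\begin{equation}\label{eq:impl}
\Lambda^{(2)}xe_N=\Lambda(x)e_N,\qquad x\in M.
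\end{equation}
In particular $\Lambda^{(2)}$ commutes with $JNJ$, that is, $\Lambda^{(2)}\in\MN$. Testing on the vectors $\sum_lx_ln_l\Omega$ with $n_l\in N$ gives the matrix inequality
\begin{equation}\label{eq:matrix}
\big[\E_N(\Lambda(x_k)^*\Lambda(x_l))\big]_{k,l}\le\|\Lambda^{(2)}\|^2\big[\E_N(x_k^*x_l)\big]_{k,l},\qquad x_1,\dots,x_m\in M.
\end{equation}
If $\Lambda$ is $N$-bimodular, then $\Lambda^{(2)}$ also commutes with $N$.

The space $e_N\cH$ does not depend on $\omega$ (see the proof of \cite[Lemma 3.6]{CKSVW}), and hence by \eqref{eq:impl} neither does $\Lambda^{(2)}$. For a normal completely positive $N$-bimodular map $\Phi$, the conditions $\varphi\circ\Phi\le\varphi$ and $\E_N\circ\Phi\le\E_N$ are equivalent, and likewise with equalities \cite[Lemma 3.5]{CKSVW}. They imply $\|\Phi^{(2)}\|^2\le\|\Phi\|$.

We call $\Phi$ an \emph{$N$-Markov map} if it is normal, unital, completely positive and $N$-bimodular, and $\E_N\circ\Phi=\E_N$. By \cite{AC} such a map has a \emph{KMS-adjoint} $\Phi^\dagger$, which is the normal unital completely positive $\varphi$-preserving map with
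\[
(\Phi^\dagger)^{(2)}=J(\Phi^{(2)})^*J.
\]
This operator commutes with $N$, so $\Phi^\dagger$ is again $N$-Markov. We say that $\Phi$ is \emph{KMS-symmetric} if $\Phi^\dagger=\Phi$. This condition does not depend on $\omega$.

\section{Relative Haagerup property}\label{sec:rhap}

In this section we recall the definitions from \cite{CKSVW} and compare several notions of relative compactness.

\subsection{Definitions}
Let $\cK=\cK(M,N,\E_N)$ be the norm closure of the linear span of $Me_NM$. We call a map $\Phi:M\to M$ \emph{admissible} if it is normal, completely positive and $N$-bimodular, and has an implementation $\Phi^{(2)}\in\cK$.

\begin{dfn}\label{dfn:rhap}
The triple $(M,N,\E_N)$ has the \emph{relative Haagerup property}, or \emph{property} (rHAP), if there is a net of admissible maps $\Phi_j$ such that $\sup_j\|\Phi_j\|<\infty$, $\E_N\circ\Phi_j\le\E_N$, and $\Phi_j(x)\to x$ strongly for all $x\in M$.

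The triple $(M,N,\varphi)$ has \emph{property} $(\mathrm{rHAP})^-$ if there is a net of admissible maps $\Phi_j$ such that $\|\Phi_j(x)-x\|_2\to0$ for all $x\in M$.
\end{dfn}

Thus $(\mathrm{rHAP})^-$ says that $\id_M$ lies in the closure of the admissible maps for pointwise $\|\cdot\|_2$-convergence. We may therefore verify it using iterated limits.

For $N=\C$, property (rHAP) is the usual Haagerup property of $M$ \cite{CS1,OT,COST}. The latter holds for injective algebras and passes to tensor products, corners and expected subalgebras. If $p\in M$ is a projection of central support $1$, then $M$ has it if and only if $pMp$ does. For these facts see \cite[Sections 2 and 3]{OT}.

\subsection{Relatively compact operators}
The $C^*$-algebra $\cK$ is an $\alpha$-invariant $M$-bimodule. It is in general not an ideal of $\MN$. However, $e_N\MN e_N=Ne_N$ and \eqref{eq:impl} give
\begin{equation}\label{eq:hered}
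\cK\MN\cK\subseteq\cK,\qquad\Lambda^{(2)}\cK\subseteq\cK
\end{equation}
for every right $N$-module map $\Lambda$ which has an implementation.

Let $\cK_\infty\supseteq\cK$ be the norm closure of the linear space of all strongly convergent sums
\begin{equation}\label{eq:sum}
\sum_{k=1}^\infty x_ke_Ny_k,\qquad x_k,y_k\in M,\quad\sum_kx_kx_k^*\text{ and }\sum_ky_k^*y_k\text{ bounded}.
\end{equation}

\begin{lem}\label{lem:Kinf}
We have $\alpha_f(\cK)\subseteq\cK_\infty$ for all $f\in L^1(\R)$. If $N$ is properly infinite, then $\cK_\infty=\cK$.
\end{lem}

\begin{proof}
Write $f=f_1f_2$ with $f_1,f_2\in L^2(\R)$, and let $(h_k)$ be an orthonormal basis of $L^2(\R)$ consisting of real functions. For $x,y\in M$ set $x_k=\alpha_{f_1h_k}(x)$ and $y_k=\alpha_{f_2h_k}(y)$. For $\xi,\eta\in\cH$, the vectors $y_k\xi$ and $x_k^*\eta$ are the coefficients, with respect to $(h_k)$, of the functions $f_2(t)\sigma_t(y)\xi$ and $\overline{f_1(t)}\sigma_t(x^*)\eta$ in $L^2(\R;\cH)$. By Parseval's identity, $\sum_kx_kx_k^*$ and $\sum_ky_k^*y_k$ are bounded and
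\[
\sum_kx_ke_Ny_k=\int_\R f(t)\sigma_t(x)e_N\sigma_t(y)\,dt=\alpha_f(xe_Ny).
\]
The first claim follows since $\alpha_f$ is bounded. If $N$ is properly infinite, choose isometries $v_k\in N$ with mutually orthogonal ranges. Then the sum \eqref{eq:sum} equals $(\sum_kx_kv_k^*)e_N(\sum_kv_ky_k)\in Me_NM$.
\end{proof}

Let $\cJ$ be the norm-closed ideal of $\MN$ generated by the finite projections, and $\cJ_0$ the norm-closed ideal generated by $e_N$. For $T\in\cJ$ and $\eps>0$, the spectral projection $\chi_{[\eps,\infty)}(|T|)$ is finite. If $N$ is finite and $\omega$ is a trace, then $\MN$ has a faithful normal semifinite trace $\Tr$ with $\Tr(VV^*)=\|V\Omega\|^2$ for $V\in\MN e_N$. Part (1) of the next lemma goes back to \cite{Popa}.

\begin{lem}\label{lem:ideals}
Suppose that $N$ is finite.
\begin{enumerate}
\item For $T\in\cJ$ and $\eps>0$ there is a projection $z\in\cZ(N)$ such that $\omega(1-z)<\eps$ and $TJzJ\in\cJ_0$.
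\item $\cK_\infty\cap\cJ_0=\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $p_n=\chi_{[1/n,\infty)}(|T|)$. The corner of $\MN$ given by $p_n\vee e_N$ is finite, and we identify its centre with $\cZ(N)$. The centre-valued trace of $e_N$ in this corner has full support. It is therefore at least $1/m$, for some integer $m$, on a projection $z_n\in\cZ(N)$ with $\omega(1-z_n)<2^{-n}\eps$. By comparison, $p_nJz_nJ$ is a sum of $m$ projections subequivalent to $e_N$, so it lies in $\cJ_0$. Take $z=\bigwedge_nz_n$ and note that $Tp_n\to T$ in norm.

(2) Consider a sum \eqref{eq:sum} and $W\in\MN$. Write $e_Ny_kWe_N=n_ke_N$ with $n_k\in N$. Then $\sum_kn_k^*n_k$ is bounded, and $\sum_kx_ke_Ny_kWe_N=(\sum_kx_kn_k)e_N$. Hence $\cK_\infty\MN e_N\subseteq\overline{Me_N}$. Together with the adjoint inclusion this gives $\cK_\infty\cJ_0\cK_\infty\subseteq\cK$. If $T\in\cK_\infty\cap\cJ_0$, then
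\[
T=\lim_{\delta\to0}T\big((T^*T+\delta)^{-1}T^*\big)T\in\cK.
\]
The reverse inclusion is clear.
\end{proof}

If $\omega$ is a trace, then $\sigma$ fixes $N$ pointwise. In this case $G_s=\alpha_{g_s}|_M$ is an $N$-Markov map. Its implementation is $\widehat G_s=\exp(-s^2(\log\Delta)^2/2)$, which tends strongly to $1$ as $s\to0$.

\begin{lem}\label{lem:gauss}
Suppose that $N$ is finite and $\omega$ is a trace, and let $s>0$.
\begin{enumerate}
\item If $T\in\cK$, then $\widehat G_sT\widehat G_s\in\cK$ and $\alpha_f(\widehat G_sT\widehat G_s)\in\cK$ for all $f\in L^1(\R)$.
\item If $T\in\cK_\infty$, then $\widehat G_sT\widehat G_s\in\cK_\infty\cap\cJ$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:impl} we have $\widehat G_sxe_Ny\widehat G_s=G_s(x)e_NG_s(y)$. Since $t\mapsto\Delta^{it}\widehat G_s$ is norm continuous, (1) follows.

For (2) we may assume that $T$ is a sum \eqref{eq:sum}. By the Kadison--Schwarz inequality $T'=\widehat G_sT\widehat G_s=\sum_kG_s(x_k)e_NG_s(y_k)$ is a sum of the same kind, and
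\[
T'T'^*\le\Big\|\sum_ky_k^*y_k\Big\|\sum_kG_s(x_k)e_NG_s(x_k)^*.
\]
The operator $\widehat G_s\Delta^{-1/2}$ is bounded and $\|\Delta^{1/2}x\Omega\|^2=\varphi(xx^*)$. The trace of the last sum is therefore
\[
\sum_k\|\widehat G_sx_k\Omega\|^2\le\|\widehat G_s\Delta^{-1/2}\|^2\,\varphi\Big(\sum_kx_kx_k^*\Big)<\infty.
\]
So $\Tr(T'T'^*)<\infty$, and $T'\in\cJ$.
\end{proof}

\begin{prop}\label{prop:central}
If $(M,N,\varphi)$ has property $(\mathrm{rHAP})^-$, then $z_N\in\cZ(M)$.
\end{prop}

\begin{proof}
Put $z=z_N$. The projection $e_NJzJ=ze_N$ is finite, so $\cK JzJ\subseteq\cJ$. Let $\Phi$ be admissible and put $S=\Phi^{(2)}(1-z)JzJ\in\cJ$. For $\eps>0$ the projection $p=\chi_{[\eps,\infty)}(|S|)$ is finite, commutes with $N$ and satisfies $p\le1-z$. Thus $n\mapsto np$ is a unital $*$-homomorphism from the properly infinite algebra $N(1-z)$ into the finite algebra $p\MN p$, which forces $p=0$. Hence $S=0$, that is, $\Phi((1-z)xz)=0$ for all $x\in M$. Letting $\Phi$ tend to the identity we obtain $(1-z)Mz=0$.
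\end{proof}

When $z_N\in\cZ(M)$, the inclusion, its expectation, its bimodular maps and the algebra $\cK$ all split as direct sums. One can then treat finite and properly infinite $N$ separately.

\section{Perturbations from the relative commutant}\label{sec:perturb}

Here $N$ is arbitrary. We prove three lemmas about $C=N'\cap M$. The first is a variant of the fact that a conditional expectation is determined by its restriction to the relative commutant \cite{CD}.

\begin{lem}\label{lem:restrict}
Let $\Theta:M\to N$ be normal, completely positive and $N$-bimodular. If $\omega\circ\Theta\le\varphi$ on $C^+$, then $\E_N-\Theta$ is completely positive.
\end{lem}

\begin{proof}
The element $h=1+\Theta(1)$ lies in $\cZ(N)$, and $\F=h^{-1}(\E_N+\Theta)$ is a conditional expectation onto $N$. Put $\psi=\varphi+\omega\circ\Theta=\omega(h\,\cdot\,)\circ\F$. Since $h$ is central in $N$, both $\sigma^\psi$ and $\sigma$ restrict to $\sigma^\omega$ on $N$. Hence the cocycle $u_t=(D\psi:D\varphi)_t$ lies in $C$.

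Let $\E_C$ be the $\varphi$-preserving conditional expectation onto $C$. By Connes' converse to the cocycle derivative theorem \cite[Theorem VIII.3.8]{Tak}, there is a faithful normal semifinite weight $\psi_0$ on $C$ with $(D\psi_0:D\varphi|_C)_t=u_t$. Then $(D(\psi_0\circ\E_C):D\varphi)_t=u_t$, so $\psi=\psi_0\circ\E_C$. It follows that $\omega\circ\Theta=\omega\circ\Theta\circ\E_C\le\varphi$ on $M^+$. Finally, for $x_k\in M$, $n_k\in N$ and $y=\sum_kx_kn_k$,
\[
\sum_{k,l}\omega\big(n_k^*(\E_N-\Theta)(x_k^*x_l)n_l\big)=(\varphi-\omega\circ\Theta)(y^*y)\ge0.
\]
As $N\Omega$ is dense in $e_N\cH$, this proves complete positivity.
\end{proof}

\begin{lem}\label{lem:RN}
\leavevmode
\begin{enumerate}
\item For $\delta\in C_*^+$ there is a contraction $a\in C$ such that $\|a-1\|_2^2\le\|\delta\|$ and $(\varphi+\delta)(a^*xa)=\varphi(x)$ for all $x\in C$.
\item For $g\in C$ with $g\ge1$ there is a contraction $a\in C$ such that
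\[
a^*ga=1,\qquad\|a-1\|_2^2\le\varphi(g-1),\qquad\varphi(a^*xa)\le\varphi(x)\quad(x\in C^+).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We work in the standard form of $C$. Let $\eta$ and $\xi$ be the vectors of the positive cone representing $\varphi|_C$ and $\varphi|_C+\delta$. Both are cyclic and separating.

(1) For $y\in C$ we have $\|\eta y\|^2=\varphi(yy^*)\le(\varphi+\delta)(yy^*)=\|\xi y\|^2$. So $\xi y\mapsto\eta y$ extends to a contraction $a$. It commutes with the right action, whence $a\in C$. The equality $a\xi=\eta$ gives $(\varphi+\delta)(a^*xa)=\varphi(x)$ and
\[
\|a-1\|_2=\|a(\eta-\xi)\|\le\|\delta\|^{1/2}.
\]

(2) Apply (1) to the vector functional $\delta$ of $\eta(g-1)^{1/2}$, whose norm is $\varphi(g-1)$. Only the equality $a^*ga=1$ remains to be checked. Now $\varphi|_C+\delta$ is the vector functional of $\eta g^{1/2}$. Using the modular conjugation in the second step, we get for $y\in C$
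\[
\|g^{1/2}a\,\xi y\|^2=\|g^{1/2}\eta y\|^2=\|y^*\eta g^{1/2}\|^2=(\varphi+\delta)(yy^*)=\|\xi y\|^2.
\]
Thus $g^{1/2}a$ is an isometry.
\end{proof}

\begin{lem}\label{lem:right}
Let $a\in C$ satisfy $\varphi(a^*xa)\le\varphi(x)$ for $x\in C^+$. Then the map $x\mapsto xa$ on $M$ has a contractive implementation $R_a$, and $R_a\cK\subseteq\cK$. Moreover, for every $\eps>0$ there is a projection $z\in\cZ(N)$ such that $\omega(1-z)<\eps$ and $\cK R_{az}\subseteq\cK$.
\end{lem}

\begin{proof}
Lemma \ref{lem:restrict}, applied to $\Theta=\E_N(a^*\cdot a)$, shows that $R_a$ exists and is a contraction. The map $x\mapsto xa$ is $N$-bimodular, so $R_a\in M'\cap\MN$, and $R_a\cK\subseteq\cK$ by \eqref{eq:hered}.

Put $a_s=\alpha_{g_s}(a)\in C$. Since $R_{\sigma_t(a)}=\alpha_t(R_a)$, we have $R_{a_s}=\alpha_{g_s}(R_a)$. So $D_s=R_a-R_{a_s}$ tends to $0$ in the strong$^*$ topology as $s\to0$. The element $\sigma_i(a_s)$ commutes with $N$. Applying \eqref{eq:KMS} to $nx$ for all $n\in N$, we get $\E_N(xa_s)=\E_N(\sigma_i(a_s)x)$. In other words,
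\[
e_NR_{a_s}=e_N\sigma_i(a_s)\in\cK.
\]
The operator $e_ND_sD_s^*e_N$ lies in $Ne_N$ and commutes with $N$. It therefore equals $k_se_N$ for some $k_s\in\cZ(N)^+$, and $\omega(k_s)=\|D_s^*\Omega\|^2\to0$. Choose $s_n$ with $\omega(k_{s_n})<4^{-n}\eps$ and put $z=\bigwedge_{n\ge1}\chi_{[0,2^{-n}]}(k_{s_n})$. Then $\omega(1-z)<\eps$ and $\|ze_ND_{s_n}\|^2\le2^{-n}$. Consequently
\[
e_NR_{az}=ze_NR_a=\lim_nze_NR_{a_{s_n}}\in\cK.
\]
Since $R_{az}$ commutes with $M$, we conclude that $\cK R_{az}\subseteq\cK$.
\end{proof}

\section{Main results}\label{sec:main}

We now prove Theorem \ref{thm:A}. The normalisation of the approximating maps comes first, as all the other statements depend on it.

\subsection{Equivalence of $(\mathrm{rHAP})$ and $(\mathrm{rHAP})^-$, unitality and state-preservation}

Step 2 below adapts a device used for $N=\C$ in \cite[Section 4]{OT}. The correction term in Step 3 is modelled on \cite{BF} and \cite[Section 3]{CKSVW}.

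\begin{thm}\label{thm:markov}
The following are equivalent:
\begin{enumerate}
\item $(M,N,\varphi)$ has property $(\mathrm{rHAP})^-$;
\item $(M,N,\E_N)$ has property $(\mathrm{rHAP})$;
\item there is a net of admissible $N$-Markov maps converging to $\id_M$ in the point-strong topology.
\end{enumerate}
\end{thm}

\begin{proof}
Only the implication (1)$\Rightarrow$(3) needs a proof. Let $(\Phi_j)$ be a net witnessing (1). We modify it three times.

\emph{Step 1: contractivity.} By bimodularity $\Phi_j(1)\in C$. Apply Lemma \ref{lem:RN}(2) to $g=\max(\Phi_j(1),1)$, and call the resulting contraction $a_j$. We have
\[
\|a_j-1\|_2^2\le\varphi(|\Phi_j(1)-1|)\le\|\Phi_j(1)-1\|_2\to0,
\]
so $a_j\to1$ in the strong$^*$ topology. The map $\Phi_j'=a_j^*\Phi_j(\cdot)a_j$ satisfies $\Phi_j'(1)\le1$. By Lemma \ref{lem:right} its implementation $a_j^*R_{a_j}\Phi_j^{(2)}$ lies in $\cK$, so it is admissible. Since $\|R_{a_j}\|\le1$,
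\[
\|\Phi_j'(x)-x\|_2\le\|\Phi_j(x)-x\|_2+\|a_j^*xa_j-x\|_2\to0.
\]
We may thus assume that each $\Phi_j$ is contractive.

\emph{Step 2: decreasing the expectation.} Now $\varphi\circ\Phi_j\to\varphi$ weakly in $M_*$. The admissible contractions form a convex set. For finite $F\subseteq M$, apply Mazur's theorem in $\cH^F\oplus M_*$ to the elements
\[
\big((\Phi_j(x)\Omega-x\Omega)_{x\in F},\ \varphi\circ\Phi_j-\varphi\big).
\]
It allows us to replace the net by one for which, in addition, $\|\varphi\circ\Phi_j-\varphi\|\to0$. Enlarging the index set, we also fix $\eps_j\in(0,1)$ with $\eps_j\to0$.

Let $\delta_j$ be the positive part of $(\varphi\circ\Phi_j-\varphi)|_C$, and let $b_j$ be given by Lemma \ref{lem:RN}(1) for $\delta_j$. For $x\in C^+$, both $\varphi(b_j^*xb_j)$ and $\varphi(\Phi_j(b_j^*xb_j))$ are at most $(\varphi+\delta_j)(b_j^*xb_j)=\varphi(x)$. Lemma \ref{lem:right} provides a projection $z_j\in\cZ(N)$ with $\omega(1-z_j)<\eps_j$ such that $c_j=b_jz_j$ satisfies $\cK R_{c_j}\subseteq\cK$. Put
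\[
\Psi_j(x)=(1-\eps_j)\Phi_j(c_j^*xc_j),\qquad x\in M.
\]
Its implementation is $(1-\eps_j)\Phi_j^{(2)}R_{c_j}c_j^*\in\cK$, so $\Psi_j$ is admissible. Clearly $\Psi_j(1)\le1-\eps_j$. As $z_j$ is central in $C$, we have $\varphi\circ\Psi_j\le\varphi$ on $C^+$. By Lemma \ref{lem:restrict} the map $\E_N-\E_N\circ\Psi_j$ is completely positive.

The contractions $c_j$ tend to $1$ in the strong$^*$ topology. So for $x\in M$ the elements $y_j=c_j^*xc_j-x$ tend strongly to $0$, and
\[
\|\Phi_j(y_j)\|_2^2\le\varphi(\Phi_j(y_j^*y_j))\le\|y_j\|_2^2+4\|x\|^2\|\varphi\circ\Phi_j-\varphi\|\to0.
\]
Hence $\Psi_j(x)\to x$ strongly.

\emph{Step 3: equalities.} Put $d_j=1-\Psi_j(1)\in C$. Then $d_j\ge\eps_j$, so $\E_N(d_j)$ is invertible in $\cZ(N)$. The element $k_j=d_j\E_N(d_j)^{-1}$ of $C$ is positive, and $\E_N(k_j)=1$. Define
\[
\Xi_j(x)=\Psi_j(x)+k_j\,\E_N(x-\Psi_j(x)).
\]
Since $k_j$ commutes with $N$, this map is normal, completely positive and $N$-bimodular. By construction $\Xi_j(1)=1$ and $\E_N\circ\Xi_j=\E_N$. Its implementation is $\Psi_j^{(2)}+k_je_N(1-\Psi_j^{(2)})\in\cK$. For $0\le x\le1$ we have $0\le\Xi_j(x)-\Psi_j(x)\le d_j$, and $d_j\to0$ strongly. Therefore $\Xi_j(x)\to x$ strongly for all $x\in M$.
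\end{proof}

\subsection{Independence of the conditional expectation}

\begin{thm}\label{thm:indep}
Let $\E_N,\F_N:M\to N$ be conditional expectations. Then $(M,N,\E_N)$ has property $(\mathrm{rHAP})$ if and only if $(M,N,\F_N)$ does.
\end{thm}

\begin{proof}
Put $\psi=\omega\circ\F_N$ and consider the functional $\theta([x_{kl}])=\varphi(x_{11})+\psi(x_{22})$ on $M\otimes M_2(\C)$. Its modular group fixes $1\otimes e_{11}$ and $1\otimes e_{22}$. It restricts to $\sigma^\omega$ on $N\otimes1$, and so leaves $C\otimes M_2(\C)$ invariant. It follows that
\[
A_s=\int_\R g_s(t)\sigma_t^\theta(1\otimes e_{12})\,dt=a_s\otimes e_{12}
\]
for contractions $a_s\in C$, which tend to $1$ in the strong$^*$ topology as $s\to0$.

Fix $s$ and write $a=a_s$. The elements $A_s$ and $A_s^*$ are entire analytic, and $\sigma_i^\theta(A_s^*)=d\otimes e_{21}$ for some $d\in C$. Formula \eqref{eq:KMS} for $\theta$ yields a constant $c$ such that
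\[
\|xa\|_{2,\psi}\le c\|x\|_{2,\varphi},\qquad\|xa^*\|_{2,\varphi}\le c\|x\|_{2,\psi},\qquad\varphi(xa^*)=\psi(dx),\qquad x\in M.
\]
Replacing $x$ by $nx$, $n\in N$, in the last equality gives $\E_N(xa^*)=\F_N(dx)$.

For a linear map $\Lambda$ on $M$ set $\Lambda^a(x)=a^*\Lambda(axa^*)a$. If $\Lambda$ has an implementation with respect to $\varphi$, then $\Lambda^a$ has one with respect to $\psi$, of norm at most $c^2\|\Lambda^{(2)}\|$. If $\Lambda=u\E_N(v\,\cdot\,)$ with $u,v\in M$, then $\Lambda^a=a^*ua\,\F_N(dva\,\cdot\,)$. By linearity and approximation, $\Phi^a$ is admissible for $\F_N$ whenever $\Phi$ is admissible for $\E_N$.

Let $(\Phi_j)$ witness property (rHAP) of $(M,N,\E_N)$. Then $\Phi_j^a(x)\to a^*axa^*a$ in $\|\cdot\|_{2,\psi}$, and $a_s^*a_sxa_s^*a_s\to x$ strongly as $s\to0$. So $(M,N,\psi)$ has property $(\mathrm{rHAP})^-$, and Theorem \ref{thm:markov} applies. The converse follows by symmetry.
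\end{proof}

From now on we may speak of property (rHAP) of the inclusion $N\subseteq M$.

\subsection{Symmetric maps and semigroups}

It is not clear that the KMS-adjoint of an admissible $N$-Markov map is admissible, since $\cK$ need not be invariant under conjugation by $J$. Averaging over the modular group overcomes this.

\begin{thm}\label{thm:sym}
Suppose that $N\subseteq M$ has property $(\mathrm{rHAP})$. For every finite set $F\subseteq\cH$ and every $\eps>0$ there is a KMS-symmetric $N$-Markov map $\Psi$ with $\Psi^{(2)}=S+B$, where $S,B\in\cK$, $S$ is a self-adjoint contraction, $\|B\|\le\eps$, and $\|S\xi-\xi\|\le\eps$ for $\xi\in F$. In particular, property $(\mathrm{rHAP})$ is witnessed by KMS-symmetric $N$-Markov maps.
\end{thm}

\begin{proof}
By Proposition \ref{prop:central} we may assume that $N$ is finite or properly infinite. The statement does not involve $\omega$, so in the first case we take $\omega$ tracial. There is a net of $N$-Markov maps $\Phi_j$ whose implementations $T_j$ tend strongly to $1$ and satisfy
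\begin{equation}\label{eq:smooth}
\alpha_f(T_j)\in\cK,\qquad f\in L^1(\R).
\end{equation}
Indeed, for properly infinite $N$ the net from Theorem \ref{thm:markov}(3) has this property by Lemma \ref{lem:Kinf}. For finite $N$ we compose its members on both sides with $G_r$, $r\to0$, and use Lemma \ref{lem:gauss}(1).

We have $g_s(t+i/2)=g_s(t)\exp\big(\frac1{8s^2}-\frac{it}{2s^2}\big)$, so we can fix $s$ large enough that $\|g_s(\cdot+i/2)-g_s\|_1\le\eps$. Consider the $N$-Markov map
\[
\Phi=\int_\R g_s(t)\,\sigma_t\circ\Phi_j\circ\sigma_{-t}\,dt,\qquad T=\Phi^{(2)}=\alpha_{g_s}(T_j)\in\cK.
\]
The contractions $T_j$ tend to $1$ uniformly on compact subsets of $\cH$. Hence $\alpha_{g_s}(T_j)$ and its adjoint tend strongly to $1$. We may thus choose $j$ so that $S=(T+T^*)/2$ satisfies $\|S\xi-\xi\|\le\eps$ for $\xi\in F$.

Since $\Phi$ preserves adjoints, $J\Delta^{1/2}Tx\Omega=TJ\Delta^{1/2}x\Omega$ for $x\in M$. As $T$ is entire analytic, this means that
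\[
JTJ=\alpha_{-i/2}(T)=\alpha_{g_s(\cdot+i/2)}(T_j).
\]
So $JTJ\in\cK$ by \eqref{eq:smooth}, and $\|JTJ-T\|\le\eps$. Now take $\Psi=(\Phi+\Phi^\dagger)/2$ and $B=(JTJ-T)^*/2$.
\end{proof}

Summing generators is the classical way to build compact semigroups; see \cite{JM,CS2} and, for tracial inclusions, \cite{CiS}. The decomposition in Theorem \ref{thm:sym} lets us control the implementations $\Phi_t^{(2)}$, although these need not be self-adjoint.

\begin{thm}\label{thm:semigroup}
Suppose that $M$ has separable predual. Then $N\subseteq M$ has property $(\mathrm{rHAP})$ if and only if there is a point-strongly continuous semigroup $(\Phi_t)_{t\ge0}$ of KMS-symmetric $N$-Markov maps such that $\Phi_0=\id_M$ and $\Phi_t^{(2)}\in\cK$ for all $t>0$.
\end{thm}

\begin{proof}
Such a semigroup clearly witnesses (rHAP). For the converse let $(\xi_k)$ be dense in $\cH$. Let $\Psi_n,S_n,B_n$ be given by Theorem \ref{thm:sym} for $F=\{\xi_1,\dots,\xi_n\}$ and $\eps=2^{-n}$. Put
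\[
L_m=\sum_{n\le m}(1-S_n),\qquad D_m=\sum_{n\le m}B_n,\qquad D=\lim_mD_m\in\cK.
\]
The positive operators $L_m$ increase, and $\sup_m\langle L_m\xi_k,\xi_k\rangle<\infty$ for every $k$. By the monotone convergence theorem for quadratic forms \cite{Simon}, they converge in the strong resolvent sense to a positive self-adjoint operator $L$. Moreover $Q=(1+L)^{-1}$ lies in $\MN$, and
\[
0\le Q\le(1+L_m)^{-1}\in\tfrac1{m+1}+\cK.
\]
If $(u_\lambda)$ is an approximate unit of $\cK$, this gives $\limsup_\lambda\|(1-u_\lambda)Q(1-u_\lambda)\|\le\frac1{m+1}$ for every $m$. Thus $Q^{1/2}u_\lambda\to Q^{1/2}$ in norm, and $Q=\lim_\lambda u_\lambda Qu_\lambda\in\cK$ by \eqref{eq:hered}. By functional calculus, $t\mapsto e^{-tL}$ is a norm continuous $\cK$-valued function on $(0,\infty)$.

The bounded perturbation $L-D$ generates a strongly continuous semigroup, given by the norm convergent Dyson series
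\[
e^{-t(L-D)}=\sum_{k\ge0}\ \int_{\substack{t_0+\dots+t_k=t\\ t_0,\dots,t_k>0}}e^{-t_0L}De^{-t_1L}\cdots De^{-t_kL}\,dt_1\cdots dt_k.
\]
For $t>0$ each integrand is bounded, norm continuous and $\cK$-valued, so $e^{-t(L-D)}\in\cK$. The same expansion for $L_m-D_m$, together with dominated convergence, shows that $e^{-t(L_m-D_m)}\to e^{-t(L-D)}$ strongly.

Finally, $e^{-t(L_m-D_m)}$ implements the KMS-symmetric $N$-Markov map
\[
\Phi_t^m=\exp\Big(t\sum_{n\le m}(\Psi_n-\id_M)\Big).
\]
Hence the strong limit $\Phi_t(x)=\lim_m\Phi_t^m(x)$ exists for all $x\in M$. The map $\Phi_t$ is unital, completely positive, $N$-bimodular and $\varphi$-preserving, and therefore normal. Its implementation is $e^{-t(L-D)}$, and the relation $J(\Phi_t^{(2)})^*J=\Phi_t^{(2)}$ survives the limit. So $(\Phi_t)_{t\ge0}$ is the required semigroup.
\end{proof}

\begin{rem}
One cannot require the maps to commute with $\sigma$. For $N=\C$, the range of a compact operator commuting with all $\Delta^{it}$ lies in the closed span of the eigenvectors of $\Delta$. Such approximations would thus force $\varphi$ to be almost periodic.
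\end{rem}

\subsection{Comparison with Popa's definition}

For tracial inclusions, Popa's relative property H \cite{Popa} asks for implementations in the ideal $\cJ$, which is usually larger than $\cK$. As recalled in \cite[Remark 3.3]{CKSVW}, the two notions were known to agree when $N'\cap M\subseteq N$. They always agree. The proof uses cut-downs by projections of the relative commutant, in the spirit of \cite[Section 1.4]{Popa}.

\begin{prop}
Suppose that $\varphi$ is a trace on $M$. If $\id_M$ is a pointwise $\|\cdot\|_2$-limit of normal completely positive $N$-bimodular maps with implementations in $\cJ$, then $N\subseteq M$ has property $(\mathrm{rHAP})$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:markov} it suffices to approximate each such map $\Phi$ by admissible ones. Passing to $z\Phi(\cdot)z$, with $z$ as in Lemma \ref{lem:ideals}(1), we may assume that $T=\Phi^{(2)}\in\cJ_0$. The projections $p_n=\chi_{[1/n,\infty)}(T^*T+TT^*)$ commute with $N$, and $p_nTp_n\to T$ in norm. They lie in $\cJ_0$, hence in the algebraic ideal generated by $e_N$, so they have finite trace.

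The functional $\Tr(p_n\,\cdot\,)$ on $M$ is invariant under conjugation by unitaries of $N$. Its density $h_n$ with respect to $\varphi$ is therefore affiliated with $C$. Given $\eps>0$, choose spectral projections $q_n$ of $h_n$ with $h_nq_n$ bounded and $\varphi(1-q_n)<2^{-n}\eps$. Put $q=\bigwedge_nq_n\in C$. For a contraction $W\in\MN$ and $x\in M$,
\[
\|xqp_nW\Omega\|^2=\Tr(xqp_nWe_NW^*p_nqx^*)\le\Tr(p_nqx^*xq)\le\|h_nq_n\|\,\|x\|_2^2.
\]
Thus $qp_nW\Omega\in M'\Omega=M\Omega$, which means that $qp_nWe_N\in Me_N$. It follows that $qp_n\cJ_0p_nq\subseteq\cK$, and so $qTq\in\cK$.

The operator $R_q=JqJ$ is self-adjoint and $R_q\cK\subseteq\cK$. Hence the map $q\Phi(q\cdot q)q$, whose implementation is $R_q\,qTq\,R_q$, is admissible. It tends to $\Phi$ pointwise in $\|\cdot\|_2$ as $\eps\to0$.
\end{proof}

\section{Property (rHAP) for amplifications and atomic subalgebras}\label{sec:atomic}

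This section contains the proof of Theorem \ref{thm:B}. We write $M^\infty=M\otimes\cB(\ell^2)$, and equip $N^\infty\subseteq M^\infty$ with the expectation $\E_N\otimes\id$.

\subsection{Amplifications}

\begin{lem}\label{lem:amplify}
The inclusion $N^\infty\subseteq M^\infty$ has property $(\mathrm{rHAP})$ if and only if $N\subseteq M$ satisfies the definition of $(\mathrm{rHAP})$ with $\cK$ replaced by $\cK_\infty$.
\end{lem}

\begin{proof}
A normal $N^\infty$-bimodular map on $M^\infty$ preserves the relative commutant $M\otimes1$ of $1\otimes\cB(\ell^2)$. It is therefore of the form $\Phi\otimes\id$, with $\Phi$ normal and $N$-bimodular. With respect to a product state, the Jones projection is $e_N\otimes1$ and $(\Phi\otimes\id)^{(2)}=\Phi^{(2)}\otimes1$. So it suffices to show that $T\otimes1\in\cK(M^\infty,N^\infty,\E_N\otimes\id)$ if and only if $T\in\cK_\infty$.

For $x,y\in M^\infty$, the $(1,1)$ entry of $x(e_N\otimes1)y$ is $\sum_kx_{1k}e_Ny_{k1}$, which is a sum \eqref{eq:sum}. This gives one implication. The other follows from Lemma \ref{lem:Kinf}, as $N^\infty$ is properly infinite.
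\end{proof}

\begin{thm}\label{thm:amplify}
The inclusion $N\subseteq M$ has property $(\mathrm{rHAP})$ if and only if $z_N\in\cZ(M)$ and $N^\infty\subseteq M^\infty$ has property $(\mathrm{rHAP})$.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{prop:central} and Lemma \ref{lem:amplify}. For sufficiency we may assume that $N$ is properly infinite or finite. Lemma \ref{lem:amplify} gives approximating maps $\Phi_j$ on $M$ with $\Phi_j^{(2)}\in\cK_\infty$. If $N$ is properly infinite, they are admissible by Lemma \ref{lem:Kinf}.

Let $N$ be finite and $\omega$ tracial. By Lemma \ref{lem:gauss}(2) we have $T=\widehat G_s\Phi_j^{(2)}\widehat G_s\in\cK_\infty\cap\cJ$. For a projection $z\in\cZ(N)$, the map
\[
x\mapsto z\,(G_s\circ\Phi_j\circ G_s)(x)\,z
\]
has implementation $zJzJT$. This operator lies in $\cK_\infty$, because $JzJxe_N=xze_N$ for $x\in M$. By Lemma \ref{lem:ideals} it lies in $\cK$ for suitable $z$ with $\omega(z)$ arbitrarily close to $1$. Letting $z\to1$, then $s\to0$, and then passing to the limit in $j$, we obtain $(\mathrm{rHAP})^-$. Theorem \ref{thm:markov} finishes the proof.
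\end{proof}

\subsection{Atomic subalgebras}

\begin{thm}\label{thm:atomic}
Let $N$ be atomic. Then $N\subseteq M$ has property $(\mathrm{rHAP})$ if and only if $z_N\in\cZ(M)$ and $M$ has the Haagerup property.
\end{thm}

\begin{proof}
Choose a minimal projection $p_k$ in each factor summand of $N$, and put $p=\sum_kp_k$. The projections $p\otimes1$ and $1\otimes1$ of the $\sigma$-finite algebra $N^\infty$ are properly infinite with the same central support, so they are equivalent. Hence $N^\infty\subseteq M^\infty$ is isomorphic to $(pNp)^\infty\subseteq(pMp)^\infty$. Moreover, $M$ has the Haagerup property if and only if $pMp$ does. By Theorem \ref{thm:amplify} we may thus assume that $N$ is abelian, with minimal projections $p_k$. These lie in the centralizer of $\varphi$.

The operator $e_NJp_lJ=p_le_N$ is the projection onto $\C p_l\Omega$, and $Mp_l\Omega$ is dense in $Jp_lJ\cH$. Therefore $\cK Jp_lJ$ is contained in $\cK$ and consists of all compact operators on $Jp_lJ\cH$. For a finite set of indices $F$ put $q_F=\sum_{k\in F}p_k$.

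If $\Phi$ is admissible relative to $N$, then $q_F\Phi(\cdot)q_F$ has the compact implementation $q_FJq_FJ\Phi^{(2)}$. So (rHAP) of $N\subseteq M$ implies the Haagerup property of $M$.

Conversely, let $\Phi$ be normal and completely positive with compact implementation $T$, and put
\[
\Phi_F(x)=\sum_{k,l\in F}p_k\Phi(p_kxp_l)p_l.
\]
This map is $N$-bimodular. It is completely positive, being the composition of $x\mapsto[p_kxp_l]_{k,l}$, the entrywise application of $\Phi$, and $[y_{kl}]\mapsto\sum_{k,l}p_ky_{kl}p_l$. Its implementation is $\sum_{k,l\in F}Q_{kl}TQ_{kl}$ with $Q_{kl}=p_kJp_lJ$, which lies in $\cK$. As $\Phi$ tends to the identity, $\Phi_F(x)\to q_Fxq_F$ in $\|\cdot\|_2$. Hence the Haagerup property of $M$ implies $(\mathrm{rHAP})^-$, and Theorem \ref{thm:markov} applies.
\end{proof}

Every expected subalgebra of a type I factor is atomic \cite{Tom}. We therefore obtain a complete answer in the situation considered in \cite[Section 6.2]{CKSVW}.

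\begin{cor}\label{cor:BH}
An expected inclusion $N\subseteq\cB(\ell^2)$ has property $(\mathrm{rHAP})$ if and only if $N$ is finite or properly infinite.
\end{cor}

\begin{prop}\label{prop:sharp}
For a von Neumann algebra $N$ the following are equivalent:
\begin{enumerate}
\item for every expected inclusion $N\subseteq M$, property $(\mathrm{rHAP})$ is equivalent to the Haagerup property of $M$;
\item $N$ is atomic and either finite or properly infinite.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem \ref{thm:atomic} gives (2)$\Rightarrow$(1). Assume (1). Taking $M=N$, we see that $N$ has the Haagerup property.

Suppose that $Nz$ is diffuse for some non-zero projection $z\in\cZ(N)$. By \cite[Lemma 2.1]{HU}, a diffuse algebra has a faithful normal state with diffuse centralizer. So we can choose $\omega$, and unitaries $u_n$ of $Nz$ lying in the centralizer of $\omega$, such that $u_n\to0$ weakly. The algebra $M=N\otimes N\otimes M_2(\C)$ has the Haagerup property. Embed $N$ in it by $\pi(n)=\mathrm{diag}(n\otimes1,1\otimes n)$, with the expectation
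\[
\E_N([x_{kl}])=\tfrac12\,\pi\big((\id\otimes\omega)(x_{11})+(\omega\otimes\id)(x_{22})\big).
\]
Put $v=z\otimes1\otimes e_{12}$ and $v_n=\pi(u_n)v$. The $v_n$ are contractions in the centralizer of $\varphi$, so $\|yv_n\|_2\le\|y\|_2$ for $y\in M$. If the entries of $y$ are elementary tensors and $y_{21}=a\otimes b$, then $\E_N(yv_n)=\frac12\omega(au_n)\pi(b)\to0$. By density $e_Nyv_n\Omega\to0$ for all $y\in M$, and hence $Tv_n\Omega\to0$ for all $T\in\cK$. For admissible $\Phi$ this gives
\[
\|\Phi(v)\|_2=\|\pi(u_n)\Phi(v)\|_2=\|\Phi^{(2)}v_n\Omega\|\to0.
\]
So every admissible map vanishes at $v\ne0$, which contradicts (1).

Thus $N$ is atomic. It then embeds with expectation in a type I factor, and Proposition \ref{prop:central} shows that $z_N\in\{0,1\}$.
\end{proof}

\section{The relative Haagerup property for amalgamated free products}\label{sec:free}

Let $\E_\iota:M_\iota\to N$, $\iota=1,2$, be conditional expectations, and let $(M,\E_N)=(M_1,\E_1)\ast_N(M_2,\E_2)$. We follow the scheme of \cite{Boca} and \cite[Section 8]{CKSVW}, with Theorem \ref{thm:markov} as the new input.

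\subsection{Preservation under amalgamated free products}

Put $M_\iota^\circ=\ker\E_\iota$. For an alternating word $\bj=(\iota_1,\dots,\iota_n)$ of length $|\bj|=n$, let $\cH_\bj$ be the closed span of $M_{\iota_1}^\circ\cdots M_{\iota_n}^\circ e_N\cH$, and let $P_\bj$ be the projection onto it. In particular $P_\emptyset=e_N$. These projections commute with $N$, are mutually orthogonal and sum to $1$. If $\bk$ does not begin with $\iota$, then freeness gives
\begin{equation}\label{eq:free}
\langle x\xi,y\eta\rangle=\langle\E_N(y^*x)\xi,\eta\rangle,\qquad x,y\in M_\iota^\circ,\quad\xi,\eta\in\cH_\bk.
\end{equation}
By \cite[Theorem 3.8]{BD}, any two $N$-Markov maps $\Phi_\iota$ on $M_\iota$ have a free product $\Phi_1\ast\Phi_2$. This is the $N$-Markov map on $M$ which sends a reduced word $x_1\cdots x_n$, $x_k\in M_{\iota_k}^\circ$, to $\Phi_{\iota_1}(x_1)\cdots\Phi_{\iota_n}(x_n)$. Its implementation commutes with every $P_\bj$.

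\begin{lem}\label{lem:words}
Let $\Phi_1,\Phi_2$ be admissible $N$-Markov maps and let $T=(\Phi_1\ast\Phi_2)^{(2)}$. Then $TP_\bj\in\cK$ for every $\bj$.
\end{lem}

\begin{proof}
We use induction on the length, starting from $TP_\emptyset=e_N$. Let $\bj=(\iota,\bk)$ and $\eps>0$. Compress a finite rank approximation of $\Phi_\iota^{(2)}$ by the complement of the Jones projection of $N\subseteq M_\iota$. This yields finitely many $a_m,b_m\in M_\iota^\circ$ such that the right $N$-module map
\[
\Lambda(x)=\Phi_\iota(x-\E_\iota(x))-\sum_ma_m\E_\iota(b_m^*x),\qquad x\in M_\iota,
\]
satisfies $\|\Lambda^{(2)}\|\le\eps$.

By the induction hypothesis $Y=\sum_ma_mTP_\bk b_m^*$ lies in $\cK$. It vanishes on $\cH_\bj^\perp$, since $b_m\cH_\bk\subseteq\cH_\bj$. For $x\in M_\iota^\circ$ and $\xi\in\cH_\bk$ we have $Tx\xi=\Phi_\iota(x)T\xi$, and $P_\bk b_m^*x\xi=\E_N(b_m^*x)\xi$ by \eqref{eq:free}. Therefore $(T-Y)x\xi=\Lambda(x)T\xi$, where $\Lambda(x)\in M_\iota^\circ$. For finitely many $x_l\in M_\iota^\circ$ and $\xi_l\in\cH_\bk$, formulas \eqref{eq:free} and \eqref{eq:matrix} now give
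\begin{align*}
\Big\|(T-Y)\sum_lx_l\xi_l\Big\|^2&\le\eps^2\sum_{k,l}\langle\E_N(x_k^*x_l)T\xi_l,T\xi_k\rangle\\
&\le\eps^2\sum_{k,l}\langle\E_N(x_k^*x_l)\xi_l,\xi_k\rangle=\eps^2\Big\|\sum_lx_l\xi_l\Big\|^2.
\end{align*}
The second inequality holds because $T$ is a contraction commuting with $N$. Hence $\|TP_\bj-Y\|\le\eps$.
\end{proof}

\begin{thm}\label{thm:free}
The inclusion $N\subseteq M$ has property $(\mathrm{rHAP})$ if and only if $N\subseteq M_1$ and $N\subseteq M_2$ both have it.
\end{thm}

\begin{proof}
Let $\Phi_1,\Phi_2$ and $T$ be as in Lemma \ref{lem:words}, and let $0<r<1$. The free product of the $N$-Markov maps $r\Phi_\iota+(1-r)\E_\iota$ has implementation $\sum_\bj r^{|\bj|}TP_\bj$. There are at most two words of each length, so this series converges in norm and its sum lies in $\cK$.

Suppose that both inclusions have (rHAP). Let $r\to1$, and let $\Phi_1,\Phi_2$ run through nets as in Theorem \ref{thm:markov}(3). The free products converge strongly to the identity on $N$ and on reduced words, because multiplication is strongly continuous on bounded sets. Their implementations are contractions, so they tend strongly to $1$. Thus $N\subseteq M$ has (rHAP).

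Conversely, let $\F_\iota:M\to M_\iota$ be the canonical conditional expectation, which satisfies $\E_\iota\circ\F_\iota=\E_N$. For $a,b\in M$ and $x\in M_\iota$ we have
\[
\F_\iota(a\E_N(bx))=\F_\iota(a)\E_\iota(\F_\iota(b)x).
\]
Hence $\Phi\mapsto\F_\iota\circ\Phi|_{M_\iota}$ preserves admissibility, and turns an approximating net for $M$ into one for $M_\iota$.
\end{proof}

\subsection{Haagerup property for free products over atomic subalgebras}

\begin{cor}
If $N$ is atomic and $M_1,M_2$ have the Haagerup property, then $M$ has the Haagerup property.
\end{cor}

\begin{proof}
The algebra $N^\infty$ is atomic and properly infinite. By Theorem \ref{thm:atomic} both inclusions $N^\infty\subseteq M_\iota^\infty$ have (rHAP). By Theorem \ref{thm:free} so does $N^\infty\subseteq M_1^\infty\ast_{N^\infty}M_2^\infty=M^\infty$. Using Theorem \ref{thm:atomic} again, we see that $M^\infty$, and hence $M$, has the Haagerup property.
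\end{proof}

The amplification is needed in this proof, since the inclusions $N\subseteq M_\iota$ themselves may fail to have (rHAP). We finish with a partial converse, based on the standard example $\Z^2\rtimes SL_2(\Z)$.

\begin{prop}
Let $N$ be injective with separable predual, and not atomic. Then there are expected inclusions $N\subseteq M_1$ and $N\subseteq M_2$, with $M_1,M_2$ injective, such that $M_1\ast_NM_2$ does not have the Haagerup property.
\end{prop}

\begin{proof}
By the classification of injective factors, those not of type I absorb the hyperfinite $\mathrm{II}_1$ factor $R$ (see \cite[Volume III]{Tak}). By disintegration, so does the summand of $N$ complementary to its type I part. If this summand is zero, then $N$ is of type I with non-atomic centre. In either case $N=(N_0\otimes D)\oplus N_1$ with $N_0\ne0$, where $D$ is either $L^\infty(\mathbb T^2)$ or $R\cong L^\infty(\mathbb T^2)\rtimes(\mathbb Q/\Z)^2$.

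Let $\Gamma\subseteq SL_2(\Z)$ be a free subgroup of finite index with free generators $\gamma_1,\gamma_2$. It acts naturally on both algebras $D$, preserving the trace. The algebras $M_\iota=(N_0\otimes(D\rtimes\langle\gamma_\iota\rangle))\oplus N_1$ are injective, and
\[
M_1\ast_NM_2=(N_0\otimes(D\rtimes\Gamma))\oplus N_1.
\]
If this algebra had the Haagerup property, then so would $D\rtimes\Gamma$ and its subalgebra $\mathcal L(\Z^2\rtimes\Gamma)$. That is impossible by \cite{Choda}, because the pair $(\Z^2\rtimes\Gamma,\Z^2)$ has relative property (T) (see \cite{CCJJV}).
\end{proof}

\section{Inclusions of finite index}\label{sec:index}

In \cite[Section 9]{CKSVW} property (rHAP) is obtained for inclusions admitting a finite orthonormal basis. Under the weaker finite index condition of \cite{BDH}, the position of $z_N$ turns out to be the only obstruction.

\begin{prop}
Suppose that $\E_N-\lambda\,\id_M$ is completely positive for some $\lambda>0$. Then $N\subseteq M$ has property $(\mathrm{rHAP})$ if and only if $z_N\in\cZ(M)$. In particular this holds whenever $N$ is a factor.
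\end{prop}

\begin{proof}
By Lemma \ref{lem:amplify} and Theorem \ref{thm:amplify} it suffices to show that $1\in\cK_\infty$. We recall the argument, which is essentially in \cite{BDH}.

Since $e_N$ has central support $1$, there are partial isometries $V_k\in\MN e_N$ with $\sum_kV_kV_k^*=1$. By Kaplansky's density theorem, each $V_k$ is a strong limit of contractions $xe_N$ with $x\in M$. These satisfy $\lambda\|x\|^2\le\|\E_N(x^*x)\|\le1$, so a weak limit point gives $V_k=m_ke_N$ with $m_k\in M$. For every finite subfamily we have $\lambda[m_k^*m_l]\le[\E_N(m_k^*m_l)]\le1$. Therefore $\sum_km_km_k^*\le\lambda^{-1}$. As $\varphi$ is faithful, only countably many $m_k$ are non-zero, and $1=\sum_km_ke_Nm_k^*\in\cK_\infty$.
\end{proof}

\end{document}
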